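\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\mathbb{K}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mat}{Mat}

\title[Simplicity of Lyapunov spectrum by counting parameters]
{Simplicity of Lyapunov spectrum over non-uniformly hyperbolic systems by counting parameters}
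\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37H15, 37D25}
\keywords{Lyapunov exponents, linear cocycles, $u$-Gibbs measures, holonomies}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Backes, Poletti and Varandas that, over a hyperbolic $u$-Gibbs measure, an open and dense set of fiber-bunched cocycles has simple Lyapunov spectrum. A count of parameters replaces both the symbolic coding and the pinching and twisting criterion.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism is non-uniformly hyperbolic with respect to an invariant measure when none of its Lyapunov exponents vanishes. Such a system is expected to generate enough randomness for a typical linear cocycle over it to behave like a product of independent matrices. Two questions make this expectation precise:
\begin{enumerate}[$\circ$]
\item Does a typical cocycle have at least two different Lyapunov exponents?
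\item Does it have \emph{simple} spectrum, that is, no multiple exponent?
\end{enumerate}
For independent matrices, the first was settled by Furstenberg \cite{Fur63}, and the second by Guivarc'h and Raugi \cite{GR86} and Gol'dsheid and Margulis \cite{GM89}. Bonatti and Viana \cite{BoV04} and Avila and Viana \cite{AvV07} obtained simplicity over Markov shifts from two conditions called pinching and twisting. Over non-uniformly hyperbolic systems, Viana \cite{Via08} answered the first question and conjectured a positive answer to the second. For fiber-bunched cocycles, Backes, Poletti and Varandas \cite{BPV} proved the following result, which is the subject of this note.

\begin{theorem}
Over an ergodic hyperbolic $u$-Gibbs measure, the Lyapunov spectrum is simple for an open and dense set of fiber-bunched cocycles.
\end{theorem}

The full statement is Theorem~\ref{thm:main}, which closes Section~\ref{sec:definitions}. The argument in \cite{BPV}, the only one we know of, has four parts. It codes the base by the countable Markov shifts of Sarig \cite{Sa13} and Ben Ovadia \cite{Ova18}, shows that the lifted measure has continuous product structure, and applies the criterion of \cite{AvV07}. For real cocycles it also needs the rotation number argument of \cite{BoV04}. We use none of these, and no periodic points. The dynamical input is reduced to the Oseledets theorem and classical Pesin theory, and real and complex cocycles are treated together.

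Our starting point is the invariance principle of Ledrappier \cite{Le86}, in the form involving holonomies developed in \cite{BGV03,Via08,AvV10}; see \cite{Le26} for a survey. We apply it to a single Oseledets subbundle. The idea of working on a quotient of the Oseledets flag is not new: for random products it appears in the work of Eskin and Matheus \cite{EM13}, Lessa \cite{Les21}, and Bednarski, DeWitt and Quas \cite{BDQ}. Simplicity criteria that avoid coding were given, in other settings, by Eskin and Matheus \cite{EM15} and by Bader and Furman \cite{BF25}. Moving a holonomy by a perturbation at the intersection of a stable and an unstable manifold is the method of \cite{BGV03,Via08}. The step that we have not found in the literature is the count of parameters in Section~\ref{sec:algebraic}.

\section{Definitions and Statements}\label{sec:definitions}

Throughout, $f$ is a $C^{1+\beta}$ diffeomorphism of a closed Riemannian manifold $M$, $\mu$ is an ergodic invariant probability measure, and $\field$ is $\mathbb R$ or $\mathbb C$. We write $\Mat_d(\field)$ for the space of $d\times d$ matrices, regarded as a real vector space, and $\kappa(g)=\|g\|\,\|g^{-1}\|$ for invertible $g$.

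\subsection{Linear cocycles and Lyapunov exponents}

For $A:M\to GL(d,\field)$ and $n\ge1$, put
$$
A^n(x)=A(f^{n-1}x)\cdots A(x),\qquad A^{-n}(x)=A^n(f^{-n}x)^{-1},\qquad A^0(x)=\Id .
$$
If $A$ is continuous, the Oseledets theorem \cite{Ose68} provides numbers $\lambda_1>\dots>\lambda_k$ and, on an invariant Borel set of full measure, a measurable invariant splitting $\field^d=E^1_x\oplus\dots\oplus E^k_x$ such that
$$
\lim_{n\to\pm\infty}\frac1n\log\|A^n(x)v\|=\lambda_i
$$
uniformly over unit vectors $v\in E^i_x$. The dimensions $d_i=\dim E^i_x$ are constant. The spectrum of $A$ is \emph{simple} if they all equal $1$.

\subsection{Non-uniformly hyperbolic systems and Gibbs states}

Given $\chi>0$, we call $\mu$ \emph{$\chi$-hyperbolic} if every Lyapunov exponent of $Df$ has modulus larger than $\chi$. The sets
$$
W^s(x)=\Big\{y:\sup_{n\ge0}e^{\chi n}\dist(f^nx,f^ny)<\infty\Big\}
$$
form an invariant partition of $M$, and so do the sets $W^u(x)$ defined in the same way with $f^{-1}$. For almost every $x$ they are the immersed stable and unstable manifolds of Pesin.

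\begin{definition}
The measure $\mu$ is \emph{$u$-Gibbs} if it has a positive exponent and its conditional measures on unstable manifolds are absolutely continuous with respect to the volume of these manifolds.
\end{definition}

Such a measure has no atoms, so almost every point is recurrent and not periodic.

\subsection{Fiber-bunched cocycles}

Fix an integer $r\ge0$ and $\alpha\in[0,1]$ with $r+\alpha>0$, and let $\gamma=\min\{1,r+\alpha\}$. The space $C^{r,\alpha}(M,GL(d,\field))$ consists of the $C^r$ maps with $\alpha$-H\"older $r$-th derivative, with its usual norm topology. Let $\cB$ be the set of those $A$ in this space for which there are $C>0$ and $\theta\in(0,1)$ with
\begin{equation}\label{eq:bunching}
\kappa(A^n(x))\,e^{-\chi\gamma n}\le C\theta^n\qquad\text{for all }x\in M,\ n\ge0 .
\end{equation}
By submultiplicativity, this amounts to $\sup_x\kappa(A^n(x))<e^{\chi\gamma n}$ for one value of $n\geq 1$. Hence $\cB$ is open, and the same $C,\theta$ serve for all cocycles near a given one. The set $\cB^{r,\alpha}_\chi(M)$ of $\frac\chi2$-fiber-bunched cocycles in \cite{BPV} is defined by \eqref{eq:bunching} with $\chi\alpha/2$ in place of $\chi\gamma$, so it is an open subset of $\cB$.

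\subsection{Main theorem}

We can now state the result.

\begin{ltheorem}\label{thm:main}
Let $f$ be a $C^{1+\beta}$ diffeomorphism of a closed manifold and $\mu$ an ergodic $\chi$-hyperbolic $u$-Gibbs measure. Whenever $r+\alpha>0$, there is an open and dense set $\cO\subset\cB$ all of whose elements have simple Lyapunov spectrum with respect to $\mu$.
\end{ltheorem}

Intersecting $\cO$ with $\cB^{r,\alpha}_\chi(M)$ gives \cite[Theorem A]{BPV}. The proof applies to $s$-Gibbs measures after exchanging $s$ and $u$.

\begin{remark}
The existence of a positive exponent is tacit in \cite{BPV}, where a homoclinic point is used. Without it, $\mu$ sits on the orbit of a periodic sink $x$, of period $n$ say, and simplicity means that the eigenvalues of $A^n(x)$ have distinct moduli. The conclusion is then immediate for $\field=\mathbb C$. It is false for $\field=\mathbb R$ and $d\ge2$, since non-real eigenvalues persist under perturbation.
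\end{remark}

The proof has two steps. Take $N$ unstable and $N$ stable manifolds crossing in a grid. Each of the $N^2$ crossings defines a holonomy matrix. A multiple exponent imposes one equation on each of these matrices, and the equations involve only $O(N)$ auxiliary parameters. For large $N$, the matrices must therefore satisfy a universal polynomial identity (Section~\ref{sec:algebraic}). On the other hand, the crossings of a typical grid recur so slowly that the $N^2$ matrices can be perturbed almost independently, and this destroys the identity (Section~\ref{sec:typical}).

\section{Preliminaries}\label{sec:prelim}

From now on $f$ and $\mu$ are as in Theorem~\ref{thm:main}. We list the facts of Pesin theory that will be needed, and then construct the holonomies.

\subsection{Increasing partitions}\label{sec:partitions}

By \cite[Proposition 3.1]{LS82}, there is a measurable partition $\xi$ such that, up to null sets:
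\begin{enumerate}[$\circ$]
\item the atom $\xi(x)$ lies in $W^u(x)$ and contains a neighborhood of $x$ in $W^u(x)$;
\item $f^{-1}\xi$ refines $\xi$, and $\bigvee_{n\ge0}f^{-n}\xi$ is the partition into points.
\end{enumerate}
By Poincar\'e recurrence it follows that, for almost every $x$,
\begin{equation}\label{eq:exhaust}
W^u(x)=\bigcup_{n\ge0}f^n\big(\xi(f^{-n}x)\big).
\end{equation}
This does not use the Gibbs property, so it also holds for $f^{-1}$ and $W^s$.

For a $u$-Gibbs measure, the conditional measures on the atoms of $\xi$ have strictly positive densities \cite{Le84}; see also \cite[Corollary 6.1.4]{LY85} and \cite[Chapter 13]{BaP07}. Together with \eqref{eq:exhaust}, this gives:
\begin{enumerate}
\item[(G)] A Borel set is $\mu$-null if and only if, for $\mu$-almost every $y$, it meets $W^u(y)$ in a set of zero volume.
\end{enumerate}

\subsection{Product structure}

Take a small piece of a Pesin block. The stable manifold and absolute continuity theorems \cite[Chapters 7 and 8]{BaP07} yield a compact set $\Lambda$ of positive measure, a constant $c>0$, and discs $W^s_\loc(x)\subset W^s(x)$ and $W^u_\loc(x)\subset W^u(x)$ centered at each $x\in\Lambda$, with the following properties:
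\begin{enumerate}[$\circ$]
\item $\dist(f^nx,f^ny)\le ce^{-\chi n}$ for $y\in W^s_\loc(x)$ and $n\ge0$, and likewise for $W^u_\loc(x)$ and $f^{-1}$;
\item for $y,z\in\Lambda$, the discs $W^u_\loc(y)$ and $W^s_\loc(z)$ meet in a single point $[y,z]$, which depends continuously on $(y,z)$;
\item for $y,y'\in\Lambda$, preimages of sets of zero volume under the map $z\mapsto[y,z]$, from $\Lambda\cap W^u_\loc(y')$ to $W^u_\loc(y)$, have zero volume.
\end{enumerate}
We fix $\Lambda$ once and for all. Shrinking it, we assume that it is the support of $\mu|_\Lambda$.

\begin{lemma}\label{lem:product}
\begin{enumerate}[{\rm (1)}]
\item For each $y\in\Lambda$, the image of $\mu|_\Lambda$ under $z\mapsto[y,z]$ is absolutely continuous with respect to the volume of $W^u(y)$.
\item If $\mu(X)=1$, then $[y,z]\in X$ for $\mu\times\mu$-almost every $(y,z)\in\Lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
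If $Y\subset W^u(y)$ is a Borel set of zero volume, then $\{z\in\Lambda:[y,z]\in Y\}$ has zero volume in each disc $W^u_\loc(y')$. Countably many of these discs cover the part of $\Lambda$ in any given unstable manifold, so the set is $\mu$-null by (G). This proves (1). Again by (G), $W^u(y)\setminus X$ has zero volume for almost every $y$. So (2) follows from (1) and Fubini's theorem.
\end{proof}

\subsection{Invariant holonomies}

As in \cite{BGV03}, for $A\in\cB$ we set
\begin{align*}
H^{s,A}_{xy}&=\lim_{n\to+\infty}A^n(y)^{-1}A^n(x)&&\text{if }y\in W^s(x),\\
H^{u,A}_{xy}&=\lim_{n\to+\infty}A^{-n}(y)^{-1}A^{-n}(x)&&\text{if }y\in W^u(x).
\end{align*}
The next lemma shows that the limits exist.

\begin{lemma}\label{lem:holonomy}
Given $A\in\cB$ and $c>0$, there are a neighborhood $\cU\subset\cB$ of $A$ and constants $c_1>0$, $\theta\in(0,1)$ with the following property. If $B\in\cU$ and $\dist(f^nx,f^ny)\le ce^{-\chi n}$ for all $n\ge0$, then
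$$
\big\|B^n(y)^{-1}B^n(x)-H^{s,B}_{xy}\big\|\le c_1\theta^n\qquad\text{for all }n\ge0 .
$$
The same holds for $H^{u,B}$, with $f^{-n}$ and $B^{-n}$ in place of $f^n$ and $B^n$.
\end{lemma}

\begin{proof}
The matrices $H_n=B^n(y)^{-1}B^n(x)$ satisfy $H_{n+1}=(\Id+R_n)H_n$, where
$$
R_n=B^n(y)^{-1}\big(B(f^ny)^{-1}B(f^nx)-\Id\big)B^n(y).
$$
Cocycles near $A$ are uniformly $\gamma$-H\"older, so \eqref{eq:bunching} gives $\|R_n\|=O(\theta^n)$ uniformly. Hence $H_n$ is bounded and $\|H_{n+1}-H_n\|=O(\theta^n)$. For $H^u$, apply this argument to the cocycle $x\mapsto B(f^{-1}x)^{-1}$ over $f^{-1}$.
\end{proof}

It is clear from the definition that both $H=H^{s,A}$ and $H=H^{u,A}$ satisfy
\begin{equation}\label{eq:holonomy}
H_{xx}=\Id,\qquad H_{yz}H_{xy}=H_{xz},\qquad H_{fx\,fy}=A(y)H_{xy}A(x)^{-1}.
\end{equation}
More generally, let $a:X\to GL(p,\field)$ be a measurable cocycle on an invariant Borel set $X$ of full measure. A \emph{stable holonomy} for $a$ is a Borel family $h^s_{xy}\in GL(p,\field)$, defined for $x,y\in X$ with $y\in W^s(x)$, that satisfies \eqref{eq:holonomy} with $a$ in place of $A$. \emph{Unstable holonomies} are defined in the same way.

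We use Ledrappier's invariance principle \cite{Le86} in the form below. Since this form assumes no integrability, we prove it in Appendix~\ref{app}.

\begin{theorem}[Invariance principle]\label{thm:IP}
Let $a:X\to GL(p,\field)$ be a measurable cocycle with holonomies $h^s,h^u$, and suppose that $\frac1n\log\kappa(a^n)\to0$ in measure. Then there are a set $X'\subset X$ of full measure and probability measures $m_x$ on $\proj(\field^p)$, $x\in X'$, such that
$$
h^*_{xy}\,m_x=m_y\qquad\text{whenever }*\in\{s,u\},\ x,y\in X'\text{ and }y\in W^*(x).
$$
\end{theorem}

Here and below, $g\,m$ is the image of the measure $m$ under the projective action of $g$.

\section{Translation to the algebraic setting}\label{sec:algebraic}

Let $D=\dim_{\mathbb R}\Mat_d(\field)$ and $N=3D$. A \emph{grid} is a point
$$
\omega=(y_1,\dots,y_N,z_1,\dots,z_N)\in\Lambda^{2N},
$$
and its \emph{crossings} are the points $x_{ij}=[y_i,z_j]$. To a grid and a cocycle $A\in\cB$ we attach the array
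$$
G_A(\omega)=\Big(H^{s,A}_{x_{ij}z_j}\,H^{u,A}_{y_ix_{ij}}\Big)_{1\le i,j\le N}\in\Mat_d(\field)^{N\times N}.
$$
By Lemma~\ref{lem:holonomy}, the map $(A,\omega)\mapsto G_A(\omega)$ is a locally uniform limit of continuous maps, so it is continuous. This section is devoted to the following criterion.

\begin{proposition}\label{prop:criterion}
There is a non-zero real polynomial $P$ on $\Mat_d(\field)^{N\times N}$, depending only on $d$ and $\field$, with the following property. If the spectrum of $A\in\cB$ is not simple, then $P(G_A(\omega))=0$ for every grid $\omega$.
\end{proposition}

\subsection{Stabilizers of measures lie in quadrics}

The first lemma restates an argument of Furstenberg \cite{Fur63}.

\begin{lemma}\label{lem:quadric}
Let $\nu$ be a probability measure on $\proj(\field^p)$, with $p\ge2$. Then some non-zero real quadratic form $q$ on $\Mat_p(\field)$ vanishes on $\Gamma=\{g\in GL(p,\field):g\,\nu=\nu\}$.
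\end{lemma}

\begin{proof}
If $\kappa$ is bounded on $\Gamma$, then $\{g\in\Gamma:|\det g|=1\}$ is a compact group, so it preserves an inner product. Choose non-zero vectors $v,w$ orthogonal for this product, and let $q(g)=\operatorname{Re}\langle gv,gw\rangle$.

Otherwise, there are $g_n\in\Gamma$ of norm one converging to a singular matrix $g_\infty\ne0$. We may assume that $g_n(\ker g_\infty)$ converges to a subspace $V_1$. Let $V_2$ be the image of $g_\infty$. Both subspaces are proper, and the images under $g_n$ of any point of $\proj(\field^p)$ approach $\proj V_1\cup\proj V_2$. Since $g_n\nu=\nu$, this union contains the support of $\nu$. Choose $v\ne0$ whose direction is in the support, and non-zero real linear forms $\eta_1,\eta_2$ vanishing on $V_1,V_2$ respectively. As $\Gamma$ preserves the support, we can take $q(g)=\eta_1(gv)\,\eta_2(gv)$.
\end{proof}

\subsection{Counting parameters}

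A \emph{type} is a decomposition $d=d_1+\dots+d_k$ together with an index $\ell$ such that $p:=d_\ell\ge2$. Fix a type. It divides $d\times d$ matrices into blocks, and we write $g^\circ$ for the $\ell$-th diagonal block of $g$.

For a non-zero real quadratic form $q$ on $\Mat_p(\field)$, let $\Sigma_q$ be the set of products $LU$, where $L$ is invertible and block lower triangular, $U$ is invertible and block upper triangular, and $q(L^\circ U^\circ)=0$. Let $Z$ be the set of all arrays
$$
\big(\Psi_j\,g_{ij}\,\Phi_i^{-1}\big)_{1\le i,j\le N},\qquad\text{where }q\neq0,\quad\Phi_i,\Psi_j\in GL(d,\field),\quad g_{ij}\in\Sigma_q .
$$

\begin{lemma}\label{lem:count}
Some non-zero real polynomial vanishes on $Z$.
\end{lemma}

\begin{proof}
We use three standard properties of the dimension of semialgebraic sets \cite[\S2.8 and \S9.3]{BCR}. It does not increase under semialgebraic maps; it is at most the dimension of the base of a projection plus the largest dimension of a fiber; and it equals the dimension of the Zariski closure.

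An element $LU$ of $\Sigma_q$ can be written as $L'\Delta U'$, where $L'$ and $U'$ are block lower and upper triangular with identity diagonal blocks, and $\Delta$ is block diagonal with $\Delta^\circ=L^\circ U^\circ$. Triples $(L',\Delta,U')$ of this shape depend on $D$ real parameters, and $q(\Delta^\circ)=0$ is a non-trivial equation. So $\dim\Sigma_q\le D-1$.

The parameters $(q,\Phi_i,\Psi_j,g_{ij})$ form a semialgebraic set, in which $q$ ranges over a space of dimension at most $D^2$. Since $N=3D$,
$$
\dim Z\le D^2+2ND+N^2(D-1)=N^2D-2D^2<\dim_{\mathbb R}\Mat_d(\field)^{N\times N}.\qedhere
$$
\end{proof}

There are finitely many types. We let $P$ be the product of the corresponding polynomials (so $P=1$ if $d=1$).

\subsection{Proof of Proposition~\ref{prop:criterion}}

Suppose that $d_\ell=\dim E^\ell_x\ge2$ for some $\ell$, and use the type given by $\ell$ and the multiplicities of $A$. Let $X$ be the invariant set on which the Oseledets theorem holds. Choose a measurable map $\Phi:X\to GL(d,\field)$ whose columns are, in order, orthonormal bases of $E^1_x,\dots,E^k_x$. The cocycle $\Phi(fx)^{-1}A(x)\Phi(x)$ is block diagonal. Its $\ell$-th block $a(x)$ satisfies $\frac1n\log\kappa(a^n(x))\to0$, because all vectors of $E^\ell_x$ grow at the same rate.

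Let $x,y\in X$ with $y\in W^s(x)$. We have $A^n(y)H^{s,A}_{xy}=H^{s,A}_{f^nx\,f^ny}A^n(x)$, and Lemma~\ref{lem:holonomy} shows that $H^{s,A}_{f^nx\,f^ny}$ is bounded for $n\ge0$. Thus $H^{s,A}_{xy}$ does not increase forward growth rates, and so it sends each $E^i_x$ into $E^i_y\oplus\dots\oplus E^k_y$. In other words,
$$
L_{xy}=\Phi(y)^{-1}H^{s,A}_{xy}\,\Phi(x)\quad\text{is block lower triangular.}
$$
In the same way, for $x,y\in X$ with $y\in W^u(x)$,
$$
U_{xy}=\Phi(y)^{-1}H^{u,A}_{xy}\,\Phi(x)\quad\text{is block upper triangular.}
$$
The map $g\mapsto g^\circ$ is multiplicative on each of the two block triangular groups. Hence $L^\circ_{xy}$ and $U^\circ_{xy}$ are stable and unstable holonomies for $a$. Let $X'$ and $m_x$ be given by Theorem~\ref{thm:IP}.

By Lemma~\ref{lem:product}(2), for almost every grid $\omega$ all the points $y_i$, $z_j$, $x_{ij}$ lie in $X'$. For such a grid,
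$$
G_A(\omega)_{ij}=\Phi(z_j)\,L_{x_{ij}z_j}U_{y_ix_{ij}}\,\Phi(y_i)^{-1},\qquad
L^\circ_{x_{ij}z_j}U^\circ_{y_ix_{ij}}\,m_{y_i}=m_{z_j}.
$$
The second relation shows that the $2N$ measures $m_{y_i}$, $m_{z_j}$ are all images of one measure $\nu$ under invertible matrices. So there are invertible block diagonal matrices $b_i,b'_j$ with $m_{y_i}=b_i^\circ\,\nu$ and $m_{z_j}=(b'_j)^\circ\,\nu$. Put $\Phi_i=\Phi(y_i)b_i$ and $\Psi_j=\Phi(z_j)b'_j$. Then
$$
\Psi_j^{-1}\,G_A(\omega)_{ij}\,\Phi_i=\big((b'_j)^{-1}L_{x_{ij}z_j}\big)\big(U_{y_ix_{ij}}b_i\big).
$$
The two factors are block lower and block upper triangular, and the product of their $\ell$-th diagonal blocks preserves $\nu$. If $q$ is the form that Lemma~\ref{lem:quadric} associates with $\nu$, all these matrices therefore belong to $\Sigma_q$. Thus $G_A(\omega)\in Z$, and $P(G_A(\omega))=0$.

This holds for almost every grid. It extends to all grids because $G_A$ is continuous and $\Lambda$ is the support of $\mu|_\Lambda$. \qed

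\section{Simplicity is typical}\label{sec:typical}

We prove Theorem~\ref{thm:main} with
$$
\cO=\{A\in\cB:\ P(G_A(\omega))\ne0\text{ for some grid }\omega\}.
$$
This set is open by continuity, and its elements have simple spectrum by Proposition~\ref{prop:criterion}. Only density remains to be proved.

\subsection{Slow recurrence}

Call a sequence $(w_n)$ in $M$ \emph{slow for $x$} if $\frac1n\log\dist(w_n,x)\to0$. This property survives when each $w_n$ is moved by $O(e^{-\chi n})$.

An unstable manifold $W$ is a countable union of compact embedded discs of positive dimension, each of which meets balls of radius $\delta$ in volume $O(\delta)$. The Borel--Cantelli lemma therefore shows that, for any sequence $(w_n)$ in $M$,
\begin{equation}\label{eq:BC}
\liminf_{n\to\infty}\,n^2\dist(w_n,x)\ge1\qquad\text{for volume-almost every }x\in W .
\end{equation}
Item (2) below is a weak form of known estimates on recurrence (see \cite{Sau06}), and we prove it directly.

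\begin{lemma}\label{lem:point}
For $\mu$-almost every $x$:
\begin{enumerate}[{\rm (1)}]
\item the sets $f^nW^s(x)$, $n\in\mathbb Z$, are pairwise disjoint, hence $\mu$-null, and the same holds for $W^u$;
\item the sequence $(f^nx)_{n\ge1}$ is slow for $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f^nx\in W^s(x)$ for some $n\ge1$, then $(f^{kn}x)_{k\ge0}$ is a Cauchy sequence, so the orbit of $x$ converges to a periodic orbit. This cannot happen if $x$ is recurrent and not periodic. The same argument for $f^{-1}$ completes the proof of (1).

For (2), apply \eqref{eq:BC} to $W=W^u(y)$ and $w_n=f^{-n}y$. For $x\in W$ we have $\dist(f^{-n}x,w_n)=O(e^{-\chi n})$, so $\liminf n^2\dist(f^{-n}x,x)\ge1$ for volume-almost every $x\in W$. By (G), the same inequality holds $\mu$-almost everywhere. Hence
$$
\phi(x):=\inf_{n\ge1}n^2\dist(f^{-n}x,x)>0\qquad\text{almost everywhere.}
$$
Since $f$ is bi-Lipschitz, the function $\log\phi\circ f-\log\phi$ is bounded. By the ergodic theorem, $\frac1n\log\phi\circ f^n$ converges almost everywhere. The limit is $0$, since the sequence tends to $0$ in measure. It remains to note that $\dist(f^nx,x)\ge n^{-2}\phi(f^nx)$.
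\end{proof}

The array $G_A(\omega)$ depends only on the values of $A$ at the points of the list
\begin{equation}\label{eq:list}
f^{k}y_i\ \ (k<0),\qquad f^kz_j\ \ (k\ge0),\qquad f^kx_{ij}\ \ (k\in\mathbb Z),\qquad 1\le i,j\le N .
\end{equation}

\begin{lemma}\label{lem:grid}
Almost every grid has the following property. For every $\eps>0$, all large $n$ and all $i,j$, the only entry of \eqref{eq:list} with $|k|\le n$ that lies within distance $e^{-\eps n}$ of $x_{ij}$ is the entry $f^0x_{ij}$.
\end{lemma}

\begin{proof}
Fix $i,j$. We first show that, almost surely, no other entry equals $x_{ij}$. By Lemma~\ref{lem:point}(1) and Fubini's theorem, the sets $f^kW^u(w)$ are almost surely pairwise disjoint, as $k$ runs over $\mathbb Z$ and $w$ over the $2N$ coordinates of the grid. So are the sets $f^kW^s(w)$. Now $x_{ij}\in W^u(y_i)\cap W^s(z_j)$. No iterate of any $y_{i'}$ lies in $W^s(z_j)$, and no iterate of any $z_{j'}$ lies in $W^u(y_i)$. Finally, $f^kx_{i'j'}$ lies in both only if $(k,i',j')=(0,i,j)$.

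Next we show that, almost surely, each forward or backward half-orbit in \eqref{eq:list} is slow for $x_{ij}$. Freeze all coordinates except $z_j$. By Lemma~\ref{lem:product}(1) and \eqref{eq:BC}, for almost every $z_j$ the backward orbits of all the $y_{i'}$, and the forward orbits of the $z_{j'}$ with $j'\ne j$, are slow for $x_{ij}$. By Lemmas~\ref{lem:product}(2) and~\ref{lem:point}(2), the forward orbit of $x_{ij}$ is almost surely slow for $x_{ij}$ as well. Every other half-orbit in the list is $O(e^{-\chi n})$-close to one of these, because $x_{i'j'}\in W^u(y_{i'})\cap W^s(z_{j'})$ and $z_j\in W^s(x_{ij})$.

The two facts give $c_\eps>0$ such that every entry other than $f^0x_{ij}$ is at distance at least $c_\eps e^{-\eps|k|/2}$ from $x_{ij}$. For $|k|\le n$ and $n$ large, this exceeds $e^{-\eps n}$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

Fix a grid $\omega$ as in Lemma~\ref{lem:grid}. Density of $\cO$ is a consequence of the next statement.

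\begin{proposition}
Every $A\in\cB$ is a $C^{r,\alpha}$-limit of cocycles $B$ with $P(G_B(\omega))\ne0$.
\end{proposition}

\begin{proof}
Write $H^s_{ij}=H^{s,A}_{x_{ij}z_j}$ and $H^u_{ij}=H^{u,A}_{y_ix_{ij}}$. These matrices are invertible and $P\ne0$. So we can choose $T_{ij}\in\Mat_d(\field)$ such that the polynomial
$$
\psi(t)=P\Big(\big(H^s_{ij}(\Id+tT_{ij})H^u_{ij}\big)_{i,j}\Big)
$$
does not vanish at $t=1$. Then there is $c_2>0$ with $|\psi(t)|\ge c_2\,t^{\deg P}$ for all small $t>0$.

Let $\cU$ and $\theta$ be given by Lemma~\ref{lem:holonomy}, for the constant $c$ of $\Lambda$. Choose $\eps>0$ so small that $e^{-\eps(r+2)\deg P}>\theta$, and put $\delta_n=e^{-\eps n}$ and $t_n=\delta_n^{\,r+2}$. Take smooth functions $\varphi_{ij,n}$, equal to $1$ at $x_{ij}$, supported in the ball of radius $\delta_n$ about $x_{ij}$, and with $C^{r+1}$ norm $O(\delta_n^{-r-1})$. Define
$$
B_n(x)=A(x)\Big(\Id+t_n\sum_{i,j}\varphi_{ij,n}(x)\,T_{ij}\Big).
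$$
Then $\|B_n-A\|_{C^{r,\alpha}}=O(\delta_n)$, and in particular $B_n\in\cU$ for large $n$.

By Lemma~\ref{lem:grid}, for large $n$ we have $B_n(x_{ij})=A(x_{ij})(\Id+t_nT_{ij})$, while $B_n=A$ at all other entries of \eqref{eq:list} with $|k|\le n$. Therefore
\begin{align*}
B_n^{\,n}(z_j)^{-1}B_n^{\,n}(x_{ij})&=A^n(z_j)^{-1}A^n(x_{ij})\,(\Id+t_nT_{ij}),\\
B_n^{-n}(x_{ij})^{-1}B_n^{-n}(y_i)&=A^{-n}(x_{ij})^{-1}A^{-n}(y_i).
\end{align*}
Applying Lemma~\ref{lem:holonomy} to both $B_n$ and $A$, we obtain
$$
G_{B_n}(\omega)_{ij}=H^s_{ij}(\Id+t_nT_{ij})H^u_{ij}+O(\theta^n).
$$
As $P$ is Lipschitz on bounded sets,
$$
|P(G_{B_n}(\omega))|\ge|\psi(t_n)|-O(\theta^n)\ge c_2\,e^{-\eps n(r+2)\deg P}-O(\theta^n).
$$
By the choice of $\eps$, this is positive for large $n$.
\end{proof}

This proves Theorem~\ref{thm:main}.

\appendix
\section{The invariance principle}\label{app}

We prove Theorem~\ref{thm:IP}. The argument is a version, with finite partitions, of Ledrappier's relative entropy method \cite{Le86}.

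The probability measures on $X\times\proj(\field^p)$ that project to $\mu$ form a convex set. It is compact for the topology of duality with $L^1(\mu;C^0(\proj(\field^p)))$, and the map $(x,v)\mapsto(fx,a(x)v)$ acts on it continuously and affinely. Disintegrating a fixed point, we get a measurable family of probability measures $m_x$ with $a(x)\,m_x=m_{fx}$ almost everywhere. We show that any such family is invariant under $h^u$ on a set of full measure. The same argument for $f^{-1}$ then gives invariance under $h^s$.

\medskip\noindent
{\sc Reduction.} Let $\xi$ be the partition of Section~\ref{sec:partitions}, restricted to $X$. Let $\cF_k$ be the $\sigma$-algebra of measurable unions of atoms of $f^{-k}\xi$. These $\sigma$-algebras increase with $k$ and generate the full one, up to null sets.

Select a point $\sigma(x)\in\xi(x)$, measurably and depending only on the atom. Change coordinates in the fiber over $x$ by the matrix $h^u_{\sigma(x)x}$. Convergence of $\frac1n\log\kappa(a^n)$ to $0$ in measure is unaffected by a measurable change of coordinates. So we may assume that $h^u_{xy}=\Id$ for $y\in\xi(x)$. By \eqref{eq:holonomy}, $a$ is then constant on the atoms of $f^{-1}\xi$, and so $a^k$ is $\cF_k$-measurable.

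It suffices to prove that $m$ is $\cF_0$-measurable. Indeed, on an invariant set of full measure we then have $h^u_{xy}m_x=m_y$ for $y\in\xi(x)$, and \eqref{eq:exhaust} and \eqref{eq:holonomy} extend this to $y\in W^u(x)$.

Let $m^k=\mathbb E(m\mid\cF_k)$. Conditioning the identity $m_{f^kx}=a^k(x)\,m_x$ on $\cF_k$ and on $\cF_{k+1}$ gives
\begin{equation}\label{eq:martingale}
m^0_{f^kx}=a^k(x)\,m^k_x,\qquad m^1_{f^kx}=a^k(x)\,m^{k+1}_x .
\end{equation}
If $m^1=m^0$, then $m^{k+1}=m^k$ for all $k$, and $m=m^0$ by martingale convergence. We are left with proving that $m^1=m^0$.

\medskip\noindent
{\sc The entropy bound.} Give $\proj(\field^p)$ the metric $\|v\wedge w\|/(\|v\|\,\|w\|)$, for which each invertible $g$ is $\kappa(g)^2$-Lipschitz. Fix $\eps>0$. For each $n$, take a Borel partition $\cP_n$ of $\proj(\field^p)$ into $O(e^{2p\eps n})$ sets of diameter at most $e^{-\eps n}$. For fixed $n$, put
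$$
S_k=-\int\sum_{Q\in\cP_n}m^k_x(Q)\log m^k_x(Q)\,d\mu(x),\qquad
V_k(x)=\sum_{Q\in\cP_n}\big|m^{k+1}_x(Q)-m^k_x(Q)\big| .
$$
Since $m^k=\mathbb E(m^{k+1}\mid\cF_k)$, Pinsker's inequality gives
$$
S_k-S_{k+1}=\int\sum_{Q\in\cP_n}m^{k+1}_x(Q)\log\frac{m^{k+1}_x(Q)}{m^k_x(Q)}\,d\mu(x)\ge\frac12\int V_k^2\,d\mu .
$$
Also $0\le S_k\le\log\#\cP_n$. Summing over $k$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:entropy}
\frac1n\sum_{k=0}^{n-1}\int V_k\,d\mu\le\Big(\frac{2\log\#\cP_n}{n}\Big)^{1/2}\le2\sqrt{p\eps}+o(1).
\end{equation}

\medskip\noindent
{\sc Conclusion.} Let $\varphi:\proj(\field^p)\to[-1,1]$ be $1$-Lipschitz, and put
$$
J(x)=\Big|\int\varphi\,dm^1_x-\int\varphi\,dm^0_x\Big|\le2 .
$$
For $k<n$, the function $\varphi\circ a^k(x)$ oscillates by at most $\kappa(a^k(x))^2e^{-\eps k}$ on each element of $\cP_n$. Hence \eqref{eq:martingale} gives
$$
J(f^kx)\le V_k(x)+2\min\big\{1,\kappa(a^k(x))^2e^{-\eps k}\big\}.
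$$
By hypothesis, the integral of the last term tends to $0$ as $k\to\infty$. Integrate, average over $0\le k<n$, and let $n\to\infty$. By \eqref{eq:entropy}, $\int J\,d\mu\le2\sqrt{p\eps}$. Since $\eps$ is arbitrary, $J=0$ almost everywhere. Countably many functions $\varphi$ suffice to separate measures, so $m^1=m^0$. \qed

\end{document}
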